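# Chromatic homology equivalences of H-spaces and the localization of infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in terms of homotopy groups, the maps of H-spaces that are $E(n)$-equivalences and those that are $T(0)\oplus\dots\oplus T(n)$-equivalences. Besides periodic homotopy and the homotopy groups in degrees $\le n$, exactly one further invariant is needed, a natural quotient of $\pi_{n+1}$. For infinite loop spaces we identify this quotient with the image of a Hurewicz map of height $n-1$. This determines the chromatic and telescopic localizations of every infinite loop space, extending Bousfield's 1982 formula from $n=1$ to all heights. We also answer Question 1 of Barkan–Heuts–Shi negatively, at every prime and every height $n\ge1$.

## 1. Introduction

Fix a prime $p$ and an integer $n\ge1$. Spaces are pointed. Spectra and abelian groups are $p$-local unless stated otherwise, so "torsion" means $p$-power torsion. We write $X\langle j\rangle$ for the $j$-connected cover of $X$ and $\Phi_i$ for the Bousfield–Kuhn functor. We treat two cases together:

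- the *chromatic case*, where $h_i=K(i)$ and $L=L_n$;
- the *telescopic case*, where $h_i=T(i)$ and $L=L_n^f$.

Put $h=h_0\oplus\dots\oplus h_n$, and let $L_h$ be the $h$-localization of spaces. In the chromatic case, $h$-equivalences are $E(n)$-equivalences.

We consider two problems: to recognize $h$-equivalences from homotopy groups, and to compute $L_h\Omega^\infty E$.

### Previous results

Bousfield computed $L_h\Omega^\infty E$ for all $E$ when $n=1$ [B82]. He compared periodic homotopy with periodic homology on highly connected covers [B94, B97]. For general $n$ he described $L_{E(n)}\Omega^\infty E$ in terms of $L_nE$ under additional hypotheses, and showed by example that degree $n+1$ behaves differently when $n=2$ [B01, §8]. Kuhn settled that degree in Morava K-theory when $L_{n-1}^fE$ is strongly $K(n)$-acyclic [K06].

The sharpest telescopic results are those of Barkan, Heuts and Shi [BHS]. They give necessary conditions and sufficient conditions for a map of H-spaces to be an equivalence, but the two differ in degree $n+1$. They close this gap, and compute $L_h\Omega^\infty E$, for infinite loop spaces with $L_{n-1}^fE=0$. Their Question 1 asks whether their criterion holds without the infinite loop hypothesis.

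### New results

Call a map *$K(n)$-trivial* if it is zero on reduced $K(n)$-homology. Consider the fibre sequence
$$K(\pi_{n+1}X,n)\xrightarrow{\ \partial\ }X\langle n+1\rangle\longrightarrow X\langle n\rangle .$$
Let $N(X)$ be the set of torsion elements $x\in\pi_{n+1}X$ such that the restriction of $\partial$ to $K(\mathbb Zx,n)$ is $K(n)$-trivial. This is a natural subgroup (Lemma 4.1). Put
$$\bar\pi_{n+1}X=\pi_{n+1}X/N(X).$$

**Theorem A.** *Let $f\colon X\to Y$ be any map between connected $p$-local H-spaces. Then $f$ is an $h$-equivalence if and only if the following hold.*

1. *$\pi_*f\otimes\mathbb Q$ is an isomorphism, and $\Phi_if$ is an $h_i$-equivalence for $1\le i\le n$.*
2. *$\pi_jf$ is an isomorphism for $j\le n$.*
3. *$\bar\pi_{n+1}f$ is an isomorphism.*

In the telescopic case, (1) says that $f$ is a $v_i$-periodic equivalence for $0\le i\le n$. For H-spaces with torsion homotopy groups, the chromatic case characterizes $K(n)$-equivalences, because these are then $E(n)$-equivalences [B99].

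A map is a *parametric $h$-equivalence* if it induces an equivalence on local systems of $h$-local spectra. For connected spaces this means that its loop map is an $h$-equivalence [BHS, Lemma 2.4]. Applying Theorem A to the base components of loop spaces therefore gives the following.

**Corollary.** *Let $f$ be a map of connected spaces whose higher homotopy groups are $p$-local. Then $f$ is a parametric $h$-equivalence if and only if $\pi_jf$ is an isomorphism for $j\le n+1$ and $\Omega f$ satisfies (1) and (3) on base components.*

The invariant $\bar\pi_{n+1}$ is defined at height $n$. For infinite loop spaces it can be computed at height $n-1$. Let
$$\operatorname{hur}_X\colon\pi_{n+1}X\longrightarrow\pi_{n+1}\bigl(L_{n-1}BP\langle n-1\rangle\otimes\Sigma^\infty X\langle n\rangle\bigr)$$
be the Hurewicz map of the space $X\langle n\rangle$. Here $BP\langle n-1\rangle$ is the truncated Brown–Peterson spectrum.

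**Theorem B.** *If $X$ is a $p$-local infinite loop space, then $N(X)=\ker(\operatorname{hur}_X)$.*

**Theorem C.** *For every $p$-local spectrum $E$, the maps $\Omega^\infty E\to L_h\Omega^\infty E\to\Omega^\infty LE$ identify*
$$\pi_jL_h\Omega^\infty E=\begin{cases}\pi_jE,& j\le n,\\ \operatorname{im}(\pi_{n+1}E)+\ker(\operatorname{hur}_{\Omega^\infty LE})\ \subseteq\ \pi_{n+1}LE,& j=n+1,\\ \pi_jLE,& j\ge n+2.\end{cases}$$

Thus $L_h\Omega^\infty E$ is the Moore–Postnikov stage of $\Omega^\infty E\to\Omega^\infty LE$ determined by the displayed subgroup. The Hurewicz map uses $L_{n-1}$ even in the telescopic case.

For $n=1$ its kernel is the torsion subgroup, and we recover the formula of [B82]. If $L_{n-1}E=0$, its target vanishes (by Lemma 3.2 when $n\ge2$). We then obtain [BHS, Corollary 1.8] under a weaker hypothesis.

Theorem B is special to infinite loop spaces: no finite number of deloopings makes condition (3) redundant in the setting of [BHS].

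**Theorem D.** *For every $k\ge1$ there is a $k$-fold loop map $f\colon G\to H$ of connected spaces with torsion homotopy groups such that:*

- *$\Phi_iG=\Phi_iH=0$ for $1\le i<n$;*
- *$\pi_jf$ is an isomorphism for all $j\ne n+1$;*
- *$f$ is not a $K(n)$-equivalence.*

The delooping of $f$ is a map of spaces with no $v_i$-periodic homotopy for $i<n$. It is a $v_n$-periodic equivalence and an equivalence on $(n+1)$-truncations, but it is not a parametric $T(n)$-equivalence. So the answer to [BHS, Question 1] is no.

We do not settle [BHS, Question 2], which asks whether $T(n)$-equivalences of spaces are $T(i)$-equivalences for $0<i<n$. This is why the telescopic case uses all the $T(i)$ with $i\le n$.

## 2. Results used

A map of fibrations over a common base is an $h$-equivalence if it is one on fibres. In particular, a map with $h$-acyclic fibres is an $h$-equivalence. We use this freely, along with the nilpotence and periodicity theorems [HS], the smash product theorem [R92], and the following results.

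**(R1)** [B01, K08] The functor $\Phi_i$ takes values in $T(i)$-local spectra, preserves finite limits, and vanishes on truncated spaces. It satisfies $\Phi_i\Omega^\infty=L_{T(i)}$. If $V$ is a finite complex of type $i$ with a $v_i$ self-map of degree $d$, then
$$V^\vee\otimes\Phi_iX\simeq\operatorname{colim}_t\Sigma^{-td}\Sigma^\infty\operatorname{Map}_*(V,X).$$
The zeroth space of this spectrum is $\operatorname{colim}_t\Omega^{td}\operatorname{Map}_*(V,X)$.

**(R2)** [CSY1] If $A$ is torsion and $j>i$, then $K(A,j)$ is $T(i)$-acyclic, hence $K(i)$-acyclic.

**(R3)** [BHS, Theorem 1.14] Let $F$ be $n$-connected with torsion homotopy groups. If $\Phi_iF=0$ for $1\le i\le n$, then $F$ is $T(i)$-acyclic for all $i\le n$.

**(R4)** [B97, Theorems 11.3 and 11.10] Let $i,k\ge1$. If a loop map $f$ between connected loop spaces is an $h_i$-equivalence, then so is $\Omega^k(f\langle m\rangle)$ for all large $m$.

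**(R5)** [B01, Theorem 7.4] A connected $p$-local H-space with $\pi_{n+1}$ torsion-free and $\pi_j=0$ for $j>n+1$ is $E(n)$-local. It is therefore $h$-local in both cases.

**(R6)** [RW; HL, Corollary 5.3.26] Let $\mathbf E$ be the Lubin–Tate theory of height $n$ over $\bar{\mathbb F}_p$, and put $A^*=\operatorname{Hom}(A,\mathbb Z/p^\infty)$. For finite $A$ there is a natural equivalence of commutative algebras
$$L_{K(n)}(\mathbf E\otimes\Sigma^\infty_+K(A,n))\simeq\mathbf E^{A^*}.$$
Let $\mathbf K$ be the residue field theory of $\mathbf E$, a sum of suspensions of $K(n)$. Passing to colimits, for every torsion group $A$ the homology $\mathbf K_*K(A,n)$ is even and
$$\mathbf K_0K(A,n)=C(A^*).$$
This is the Hopf algebra of locally constant functions $A^*\to\bar{\mathbb F}_p$. In particular, surjections of torsion groups induce surjections on this homology.

**(R7)** [CSY2; BHS, Proposition 5.6] For finite $A$ there is an idempotent $\varepsilon_A\in\pi_0L_{T(n)}\Sigma^\infty_+K(A,n)$ such that the augmentation is the projection onto the factor where $\varepsilon_A=0$. Its image in $C(A^*)$ is the characteristic function of $A^*\setminus\{0\}$.

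**(R8)** [HL, §5.4; BCSY, Theorem B] Let $\Pi$ be a finite abelian $p$-group and $1\le j\le n$. A nonzero local system of $K(n)$-local spectra on $K(\Pi,j)$ has nonzero limit. By ambidexterity, its colimit is also nonzero.

**(R9)** [BSY] Every nonzero $K(n)$-local $\mathbb E_\infty$-ring admits an $\mathbb E_\infty$-map to a Lubin–Tate theory of height $n$ over some algebraically closed field.

**(R10)** [W] The spaces $\Omega^\infty\Sigma^{2k}MU$ have mod $p$ homology concentrated in even degrees. So does $\Omega^\infty\Sigma^rBP\langle n-1\rangle$, where
$$r=2(1+p+\dots+p^{n-1}).$$

## 3. Acyclic spaces

**Proposition 3.1.** *Let $F$ be $n$-connected with torsion homotopy groups. If $\Phi_iF$ is $h_i$-acyclic for $1\le i\le n$, then $F$ is $h$-acyclic.*

The telescopic case is (R3). For the chromatic case we begin with infinite loop spaces. The analysis of units in the next proof is that of Ando, Hopkins and Rezk [AHR, §4].

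**Lemma 3.2.** *If $E$ is an $n$-connected $E(n)$-acyclic spectrum, then $\Omega^\infty E$ is $E(n)$-acyclic.*

*Proof.* Let $R=L_n\Sigma^\infty_+\Omega^\infty E$, and let $g$ be the $0$-connected cover of $gl_1R$. The space $\Omega^\infty g$ is equivalent to the base component of $\Omega^\infty R$. So it is $E(n)$-local, and (R1) gives $L_{T(i)}g\simeq L_{T(i)}R$ for $i\ge1$.

Let $C$ be the fibre of $S\to L_nS$. It is rationally trivial and $C\otimes R=0$. Hence $C\otimes g$ is $T(i)$-acyclic for $0\le i\le n$. Thus $C\otimes L_n^fg=0$, which says that $L_n^fg$ is $E(n)$-local.

Let $d$ be the fibre of $g\to L_n^fg$. For the theory $T(0)\oplus\dots\oplus T(n)$, the space $\Omega^\infty d$ is local, while its $n$-connected cover is acyclic by (R3). The covering map is therefore null, so $\pi_jd=0$ for $j>n$.

The canonical map $E\to g$ becomes null in $L_n^fg$, so it lifts to $d$. The lift is null because $E$ is $n$-connected. By adjunction, the localization map $\Sigma^\infty_+\Omega^\infty E\to R$ factors through the augmentation. Hence $L_n\Sigma^\infty\Omega^\infty E=0$. ∎

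*Proof of Proposition 3.1 in the chromatic case.* Consider spaces $Z$ with $\pi_jZ$ torsion for $j>n$. Call $Z$ *negligible* if $Z\langle n+1\rangle$ is $E(n)$-acyclic. By (R2), one may equally use $Z\langle m\rangle$ for any $m\ge n+1$. We have four closure properties.

(a) An $n$-connected negligible space is acyclic, by (R2).

(b) Sequential colimits of negligible spaces are negligible.

(c) If $\Omega Z$ is negligible, so is $Z$.

(d) In a fibre sequence $Z'\to Z\to Z''$, if $Z'$ and $Z''$ are negligible, so is $Z$. Indeed, the fibre of $Z\langle n+1\rangle\to Z''\langle n+1\rangle$ is $n$-connected with $(n+1)$-connected cover $Z'\langle n+1\rangle$. It is acyclic by (a).

Choose finite suspensions $V_0=S^k,V_1,\dots,V_{n+1}$, where $V_{i+1}$ is the cofibre of a $v_i$ self-map $\Sigma^{d_i}V_i\to V_i$ and $v_0=p$. Let $\mathcal A$ be the class of spaces $F$ with $\pi_jF$ torsion for $j>n$ and $K(i)_*\Phi_iF=0$ for $1\le i\le n$. It is closed under $\Omega$. We show by downward induction on $i$ that $\operatorname{Map}_*(V_i,F)$ is negligible for all $F\in\mathcal A$.

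For $i=n+1$ this follows from (R3), since $V_{n+1}^\vee\otimes\Phi_jF=0$ for $j\le n$.

For $i\le n$, put $Z=\operatorname{Map}_*(V_i,F)$ and consider the sequence
$$Z\to\Omega^{d_i}Z\to\Omega^{2d_i}Z\to\cdots$$
with colimit $Z''$. The fibres of the individual maps are the spaces $\operatorname{Map}_*(V_{i+1},\Omega^{td_i}F)$, which are negligible by induction. By (d) and (b), the fibre of $Z\to Z''$ is negligible. It remains to show that $Z''$ is negligible.

If $i=0$, the homotopy groups of $Z''$ vanish above degree $n$. If $i\ge1$, then $Z''=\Omega^\infty(V_i^\vee\otimes\Phi_iF)$. This spectrum is $K(j)$-acyclic for $j<i$ because $V_i$ is, for $j=i$ by hypothesis, and for $j>i$ because it is $T(i)$-local. It is torsion, so its connected covers are also $E(n)$-acyclic. Lemma 3.2 applies and completes the induction.

Thus $\Omega^kF$ is negligible, and (c) and (a) finish the proof. ∎

## 4. The critical degree

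Write $\pi=\pi_{n+1}X$, and let $T\subseteq\pi$ be its torsion subgroup. For $B\subseteq\pi$, let $X_B$ be the fibre of $X\langle n\rangle\to K(\pi/B,n+1)$. Thus $X_0=X\langle n+1\rangle$ and $X_\pi=X\langle n\rangle$. For $B\subseteq B'$ there is a principal fibration
$$K(B'/B,n)\xrightarrow{\ \partial\ }X_B\longrightarrow X_{B'}.$$

**Lemma 4.1.** *The set $N=N(X)$ is a subgroup of $T$, natural in $X$. For $B\subseteq B'\subseteq T$, the map $\partial\colon K(B'/B,n)\to X_B$ is $K(n)$-trivial if and only if $B'\subseteq B+N$.*

*Proof.* The map $K(T,n)\to X_0$ is an orbit map for an action of $K(T,n)$. So the kernel of $C(T^*)\to\mathbf K_0X_0$ is an ideal, and it consists of the functions vanishing on some closed set $S\subseteq T^*$.

The kernel is also a coideal, so $0\in S$ and $S+S\subseteq S$. A closed submonoid of a profinite group is a subgroup. By (R6), an element $x\in T$ lies in $N$ exactly when every character in $S$ kills $x$. Hence $N$ is a subgroup, and $S=N^\perp$ by Pontryagin duality. Naturality follows because $K(\mathbb Zx,n)\to K(\mathbb Zf(x),n)$ is surjective on $K(n)$-homology.

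Taking homotopy orbits for $K(B,n)$ turns $K(T,n)\to X_0$ into $K(T/B,n)\to X_B$. Every module over $C(B^*)$ is flat. By the bar spectral sequence, the effect on homology is the exact functor $\bar{\mathbb F}_p\otimes_{C(B^*)}-$.

So the kernel of $C((T/B)^*)\to\mathbf K_0X_B$ consists of the functions vanishing on $S\cap B^\perp=(B+N)^\perp$. The restriction to $K(B'/B,n)$ is $K(n)$-trivial exactly when all these characters kill $B'$. ∎

The next proof uses the idempotents of (R7), as [BHS] do for infinite loop spaces.

**Proposition 4.2.** *If $X$ is an H-space and $B\subseteq\pi$, then $X_B\to X_{B+N}$ is an $h$-equivalence.*

*Proof.* Put $A=(B+N)/B$. By (R2), the fibre $K(A,n)$ is $T(i)$-acyclic for $i<n$. So it suffices to show that the map is a $T(n)$-equivalence.

The map $K(N,n)\to X_0$ is $K(n)$-trivial by Lemma 4.1, and $N\to A$ is onto. Hence $\partial\colon K(A,n)\to X_B$ is $K(n)$-trivial.

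The space $X_{B+N}$ is the filtered colimit of the homotopy orbits $(X_B)_{hK(C,n)}$ over the finite subgroups $C\subseteq A$. By (R7), it suffices to show that each $\varepsilon_C$ acts as zero on $Q=T(n)\otimes\Sigma^\infty_+X_B$. We choose $T(n)$ to be a ring spectrum.

The multiplication of $X$ lifts uniquely to unital multiplications on $X_{B+N}$ and $X_B$. The former covers addition on $K(A,n+1)$. So the multiplication $\mu$ on $X_B$ is equivariant for the addition map $K(A,n)^2\to K(A,n)$. It follows that the action of $K(A,n)$ on $X_B$ is homotopic to $(a,y)\mapsto\mu(\partial a,y)$.

Therefore $\varepsilon_C$ acts on $Q$ as left multiplication $\lambda_z$ by the element $z=\partial_*\varepsilon_C\in\pi_0Q$. The map $z\colon S\to Q$ is zero on $K(n)$-homology because $\partial$ is $K(n)$-trivial. It is zero on every other $K(i)$, $0\le i\le\infty$, because $K(i)_*Q=0$. By [HS, Theorem 3], $z^{\otimes m}$ is null for some $m$.

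The iterate $\lambda_z^m$ factors through $z^{\otimes m}\otimes Q$, so it is null. Since $\lambda_z$ is idempotent, it is zero. ∎

We also need to pass information from a loop space to its connected covers.

**Lemma 4.3.** *Let $G'\to G\to K(\Pi,j)$ be a fibre sequence of loop spaces and loop maps, with $\pi_jG\to\Pi$ onto. Assume either that $1\le j\le n$, or that $j=n+1$ and $\Pi$ is torsion-free. Let $A$ be torsion and let $\partial\colon K(A,n)\to G'$ be a loop map. If the composite $K(A,n)\to G$ is $K(n)$-trivial, then so is $\partial$.*

*Proof.* The augmentation ideal of $C(A^*)$ is generated by the $\varepsilon_C$ for finite $C\subseteq A$. Let
$$z=\partial_*\varepsilon_C\in\pi_0L_{K(n)}\Sigma^\infty_+G'.$$
We must show that $z=0$ if its image in $\mathbf K_0G$ is zero. An idempotent in a $K(n)$-local ring spectrum is zero exactly when its image in $\mathbf K$-homology is zero, as one sees from the corresponding summand.

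*Suppose $\Pi$ is finite and $j\le n$.* The map $G\to K(\Pi,j)$ is a principal $G'$-bundle. Its fibres give a local system $\mathcal L$ of $L_{K(n)}\Sigma^\infty_+G'$-modules, with stalks free of rank one and colimit $L_{K(n)}\Sigma^\infty_+G$. If $z\ne0$, the summand $z\mathcal L$ is nonzero. By (R8), its colimit $z\cdot L_{K(n)}\Sigma^\infty_+G$ is nonzero, as required.

*Suppose $\Pi$ is torsion and $j\le n$.* Then $G$ is the filtered colimit of its pullbacks $G_\lambda$ to $K(\Pi_\lambda,j)$, over the finite subgroups $\Pi_\lambda$. If $z$ dies in $\mathbf K_0G$, it dies in some $\mathbf K_0G_\lambda$, and the finite case applies. Surjectivity has not been used so far.

*Suppose $\Pi$ is torsion-free and $j\ge2$.* Pull $G$ back along
$$K((\Pi\otimes\mathbb Q)/\Pi,\,j-1)\to K(\Pi,j).$$
The fibre $K(\Pi\otimes\mathbb Q,j-1)$ is $K(n)$-acyclic, so the homology of $G$ is unchanged. The torsion case applies, since $j-1\le n$.

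*Suppose $\Pi$ is torsion-free and $j=1$.* The filtered colimit argument reduces us to a subgroup $\mathbb Z^a\subseteq\Pi$. The bundle $G_\lambda\to(S^1)^a$ has a section, obtained by multiplying lifts of the generators. So $G_\lambda\simeq G'\times(S^1)^a$, and $G'\to G_\lambda$ is injective on homology.

In general, factor $G'\to G$ through the pullback of $G$ to $K(\operatorname{tors}\Pi,j)$ and combine these cases. ∎

## 5. Proof of Theorem A

**Condition (1) makes $\bar\pi_{n+1}f$ injective.** Assume (1). The fibre of $X\langle n+1\rangle\to Y\langle n+1\rangle$ satisfies the hypotheses of Proposition 3.1, so this map is a $K(n)$-equivalence. Suppose $f(x)\in N(Y)$. Then $x$ is torsion, because $f$ is a rational isomorphism. The composite
$$K(\mathbb Zx,n)\to X\langle n+1\rangle\to Y\langle n+1\rangle$$
is $K(n)$-trivial, so the first map is too. Thus $x\in N(X)$.

**Sufficiency.** Assume (1)–(3), and let $B$ be the image of $\pi_{n+1}f$. The map $X\langle n\rangle\to Y_B$ has $n$-connected fibre, and it is an $h$-equivalence by Proposition 3.1. By (3), $B+N(Y)=\pi_{n+1}Y$. So $Y_B\to Y\langle n\rangle$ is an $h$-equivalence by Proposition 4.2.

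By (2), $f$ is a map of fibrations over $\tau_{\le n}X\simeq\tau_{\le n}Y$. We have shown that it is an $h$-equivalence on fibres, so it is an $h$-equivalence.

**Necessity.** Let $f$ be an $h$-equivalence. Then $L_hf$ is an equivalence, so it suffices to verify (1)–(3) for localization maps $X\to L_hX$. A connected H-space $X$ is a retract of $\Omega\Sigma X$, and the three conditions pass to retracts. Since $L_h$ preserves finite products, we may therefore assume that $f\colon X\to Y$ is a loop map between connected $p$-local loop spaces.

*Condition (1).* The rational statement holds because the spaces are simple. For $1\le i\le n$, choose a finite complex $V$ of type $i$ with a $v_i$ self-map, and put $k=\dim V$. By (R4), $\Omega^k(f\langle m\rangle)$ is an $h_i$-equivalence for large $m$. By induction on the cells of $V$, so is $\operatorname{Map}_*(V,f\langle m\rangle)$ [BHS, Lemma 4.2]. The colimit formula in (R1) shows that $V^\vee\otimes\Phi_if$ is an $h_i$-equivalence. Hence $\Phi_if$ is one.

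*Condition (2).* Let $\hat\tau X$ be the Postnikov section with homotopy groups $\pi_jX$ for $j\le n$ and $\pi_{n+1}X/\mathrm{torsion}$ in degree $n+1$. Both $\hat\tau X$ and $\hat\tau Y$ are $h$-local by (R5). Mapping into either of them therefore takes $f$, and hence $\hat\tau f$, to an equivalence. So $\hat\tau f$ is an equivalence, which gives (2).

*Condition (3).* Only surjectivity remains. Let $\pi=\pi_{n+1}Y$, with torsion subgroup $T$. Let $B$ be the image of $\pi_{n+1}f$, and put $A=\pi/B$. Since $\hat\tau f$ is an equivalence, $\pi=B+T$ and $A=T/(T\cap B)$.

By (2), the fibre $F$ of $f$ is $(n-1)$-connected with $\pi_nF=A$. The Moore–Postnikov factorization gives loop maps
$$X\to X'\to Y$$
with fibres $F\langle n\rangle$ and $K(A,n)$ respectively. The first is an $h$-equivalence by Proposition 3.1, so the second is too. Consequently the fibre inclusion $K(A,n)\to X'$ is $K(n)$-trivial.

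Now $X'\langle n\rangle=Y_B$, and the pullback of $X'\to Y$ to $Y_T$ is $Y_{T\cap B}\to Y_T$. So this fibre inclusion factors through loop maps
$$K(A,n)\xrightarrow{\ \partial\ }Y_{T\cap B}\to X'\langle n\rangle\to X'\langle n-1\rangle\to\dots\to X'.$$
Lemma 4.3 applies to each map after $\partial$. For the first of these, take $j=n+1$ and the torsion-free group $\Pi=B/(T\cap B)$. Thus $\partial$ is $K(n)$-trivial.

Lemma 4.1 gives $T\subseteq(T\cap B)+N(Y)$. Hence $\pi=B+N(Y)$, as required. ∎

## 6. Infinite loop spaces

### A test spectrum

Let $P=BP\langle n-1\rangle$, regarded as an $MU$-module with a unital product, and let $\widehat P$ be its $p$-completion. With $r$ as in (R10), put
$$M=\Sigma^rL_{n-1}\widehat P.$$
The cofibre of $P\to\widehat P$ is rational. So the chromatic resolution [R84, R92] gives a cofibre sequence
$$\Gamma\to\Sigma^r\widehat P\to M\to\Sigma\Gamma,\qquad \Gamma=\Sigma^{r-n}P/(p^\infty,v_1^\infty,\dots,v_{n-1}^\infty).\tag{6.1}$$
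Since $|v_1|+\dots+|v_{n-1}|=r-2n$, the spectrum $\Gamma$ is $n$-truncated and $\pi_n\Gamma=\mathbb Z/p^\infty$.

Write $I$ for $p$-local Brown–Comenetz duality. The identification of $\pi_n\Gamma$ gives a pairing $P\otimes\Gamma\to\Gamma\to\Sigma^nIS$. On homotopy groups it takes the coefficient of $(v_1\cdots v_{n-1})^{-1}$ in a product. The monomial basis shows that this pairing is perfect, so
$$\Gamma\simeq\Sigma^nIP.\tag{6.2}$$

**Lemma 6.1.** *For any space $X$ and any $x\in\pi_{n+1}X$, we have $\operatorname{hur}_X(x)\ne0$ if and only if some map $\Sigma^\infty X\langle n\rangle\to M$ is nonzero on $x$.*

*Proof.* There is a unital pairing $L_{n-1}P\otimes M\to M$. So every such map kills $\ker(\operatorname{hur}_X)$.

Conversely, choose a character of the target of $\operatorname{hur}_X$ that is nonzero on $\operatorname{hur}_X(x)$. By (6.2), it defines a composite
$$\Sigma^\infty X\langle n\rangle\to\Sigma^{n+1}IL_{n-1}P\to\Sigma^{n+1}IP\simeq\Sigma\Gamma$$
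that is nonzero on $x$. The spectrum $IL_{n-1}P$ is $E(n-1)$-local by the smash product theorem, so it is $H\mathbb F_p$-acyclic. On the other hand, $\widehat P$ is $H\mathbb F_p$-local. The composite therefore becomes null in $\Sigma^{r+1}\widehat P$, and it lifts to $M$ by (6.1). ∎

From now on, write $K=K(\mathbb Z/p,n)$. The inclusion $\mathbb Z/p\subset\pi_n\Gamma$ gives maps $\Sigma^nH\mathbb F_p\to\Gamma\to\Sigma^r\widehat P$, and hence a map
$$\delta\colon K\to\Omega^\infty\Sigma^r\widehat P.$$
Such maps are studied in [RWY]. We prove what we need directly.

**Lemma 6.2.**

(a) *The map $\delta$ is not $K(n)$-trivial.*

(b) *If $Z$ is connected and $g\colon K\to Z$ is injective on $K(n)$-homology, then $g$ is nonzero on $H_r(-;\mathbb F_p)$.*

*Proof.* Under $H\mathbb F_p=P/(p,v_1,\dots,v_{n-1})$, the composite
$$\Sigma^nH\mathbb F_p\to\Gamma\to\Sigma^r\widehat P\to\Sigma^rH\mathbb F_p$$
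is the product of the Bocksteins for $p,v_1,\dots,v_{n-1}$. Up to units, these are the Milnor primitives $Q_0,\dots,Q_{n-1}$. So $\delta$ pulls the fundamental class back to a unit multiple of $Q_{n-1}\cdots Q_0\iota_n$.

This class is nonzero. Indeed, on $K(\mathbb Z/p,1)^n$, with degree one generators $s_j$ and $t_j=\beta s_j$, we have
$$Q_{n-1}\cdots Q_0(s_1\cdots s_n)=\pm\det\bigl(t_j^{p^i}\bigr)\ne0.$$
Choose $a\in H_r(K;\mathbb F_p)$ with $\delta_*a\ne0$.

Since $r\le2p^n-2$, connective Morava K-theory satisfies $\widetilde{k(n)}_rZ\cong H_r(Z;\mathbb F_p)$ for every connected $Z$. Regard $a$ as a class in $\widetilde{k(n)}_rK$. The target of $\delta$ has even homology by (R10), so its $k(n)$-homology is free. Thus $\delta_*a$ remains nonzero after inverting $v_n$. This proves (a).

It also shows that $a$ is nonzero in $K(n)_rK$. In (b), the class $g_*a$ is then nonzero in $K(n)_rZ$, and hence in $\widetilde{k(n)}_rZ=H_r(Z;\mathbb F_p)$. ∎

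### Proof of Theorem B

**The inclusion $N(X)\subseteq\ker(\operatorname{hur}_X)$.** By Lemma 6.1 and the naturality of $N$, it suffices to show that $N(\Omega^\infty M)=0$.

If $n=1$, then $\pi_2M=\mathbb Q_p$ is torsion-free. If $n\ge2$, then $r\ge n+2$. So (6.1) shows that $\pi_{n+1}M=\mathbb Z/p^\infty$ and that $\Sigma^r\widehat P$ is the $(n+1)$-connected cover of $M$. The map $\delta$ is the restriction of $\partial$ to the subgroup of order $p$. By Lemma 6.2(a), the subgroup $N(\Omega^\infty M)$ has no element of order $p$, so it is zero.

**The reverse inclusion.** Let $x\notin N=N(X)$. We show that $\operatorname{hur}_X(x)\ne0$. If $x$ is not torsion, this follows from the rational Hurewicz theorem. Otherwise, after replacing $x$ by a multiple, we may assume that $x\notin N$ and $px\in N$.

Choose a torsion-free submodule $\Pi\subseteq\pi$ with $\pi/\Pi$ torsion. Put
$$B=\mathbb Zpx\oplus\Pi,\qquad B'=\mathbb Zx\oplus\Pi.$$
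By Lemma 4.1, the fibre inclusion $K\to X_{\mathbb Zpx}$ of $X_{\mathbb Zpx}\to X_{\mathbb Zx}$ is not $K(n)$-trivial. By Lemma 4.3, neither is the fibre inclusion $\partial\colon K\to X_B$ of $X_B\to X_{B'}$. These are infinite loop maps.

*Step 1: there is a map $c\colon\Sigma^\infty X_B\to\Sigma^r\widehat P$ with $c\partial\ne0$.*

The idempotent $z=\partial_*\varepsilon_{\mathbb Z/p}$ is nonzero in the $\mathbb E_\infty$-ring $R=L_{K(n)}\Sigma^\infty_+X_B$. Apply (R9) to $R[z^{-1}]$. We obtain an $\mathbb E_\infty$-map $R\to\mathbf E'$ to a Lubin–Tate theory that sends $z$ to $1$. It is adjoint to an infinite loop map $u\colon X_B\to Z$, where $Z$ is the identity component of $GL_1\mathbf E'$.

The loop map $u\partial$ is not $K(n)$-trivial, since it does not kill $\varepsilon_{\mathbb Z/p}$. As in Lemma 4.1, its kernel on $\mathbf K_0$ is the vanishing ideal of a subgroup of $(\mathbb Z/p)^*$. This subgroup is nonzero, so $u\partial$ is injective on homology. By Lemma 6.2(b), some class $w\in H^r(Z;\mathbb F_p)$ has nonzero pullback to $K$.

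The space $Z$ has even mod $p$ homology. Indeed, $\mathbf E'$ is even and Landweber exact, so any map from a finite spectrum to $\mathbf E'$ factors through a finite sum of even suspensions of $MU$. Every homology class of $\Omega^\infty\mathbf E'$ is carried by a finite complex, and (R10) applies.

It follows that $H^{\mathrm{odd}}(Z;\mathbb Z_p)=0$. The homotopy groups of $\widehat P$ are finite free $\mathbb Z_p$-modules in even degrees. So there are no obstructions to lifting $w$ to a map $\Sigma^\infty Z\to\Sigma^r\widehat P$. Let $c$ be the pullback of such a lift along $u$.

*Step 2: the map $c$ detects $x$.*

By (R2), $\Sigma^\infty K$ is $E(n-1)$-acyclic. So $c\partial$ lifts to a nonzero map $\gamma\colon\Sigma^\infty K\to\Gamma$. Its source is $(n-1)$-connected and its target is $n$-truncated, so $\gamma$ is nonzero on $\pi_n$.

Let $Q$ be the cofibre of $\partial$. We obtain a map of cofibre sequences
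$$\begin{array}{ccccccc}\Sigma^\infty K&\to&\Sigma^\infty X_B&\to&\Sigma^\infty Q&\to&\Sigma^\infty\Sigma K\\ \downarrow{\scriptstyle\gamma}&&\downarrow{\scriptstyle c}&&\downarrow{\scriptstyle c'}&&\downarrow{\scriptstyle\Sigma\gamma}\\ \Gamma&\to&\Sigma^r\widehat P&\to&M&\to&\Sigma\Gamma.\end{array}$$
By Ganea's theorem, the fibre of $Q\to X_{B'}$ is the join $K*\Omega X_{B'}$, which is $2n$-connected. So $x$ lifts to a class $\tilde x\in\pi_{n+1}Q$.

The composite $Q\to X_{B'}\to K(\mathbb Z/p,n+1)$ is nonzero on $\tilde x$ and factors through $\Sigma K$. Hence $\tilde x$ maps to a generator of $\pi_{n+1}\Sigma^\infty\Sigma K=\mathbb Z/p$. The diagram now gives $c'(\tilde x)\ne0$.

Both $X_B\to Q$ and $X_B\to X\langle n\rangle$ are $E(n-1)$-equivalences by (R2), since $\pi/B$ is torsion. Therefore $Q\to X\langle n\rangle$ is one as well. As $M$ is $E(n-1)$-local, $c'$ extends to a map $\Sigma^\infty X\langle n\rangle\to M$ that is nonzero on $x$. Lemma 6.1 gives $\operatorname{hur}_X(x)\ne0$. ∎

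### Proof of Theorem C

Localization acts on each component separately. Let $X$ and $Y$ be the base components of $\Omega^\infty E$ and $\Omega^\infty LE$. Since $Y$ is $h$-local, we have maps
$$X\longrightarrow X'=L_hX\xrightarrow{\ g\ }Y.$$
Theorem A applies to $X\to X'$ and gives the assertion for $j\le n$.

The composite $X\to Y$ satisfies condition (1) by (R1), so $g$ does too. The fibre $F$ of $g$ is $h$-local, while $F\langle n\rangle$ is $h$-acyclic by Proposition 3.1. Hence $F\langle n\rangle\to F$ is null, and $\pi_jF=0$ for $j>n$. So $\pi_jg$ is an isomorphism for $j\ge n+2$ and is injective for $j=n+1$.

Let $B\subseteq D\subseteq\pi_{n+1}Y$ be the images of $\pi_{n+1}X$ and $\pi_{n+1}X'$, and put $N=N(Y)$. Condition (3) for $X\to X'$ and the naturality of $N$ give $D\subseteq B+N$.

Conversely, $Y_D=X'\langle n\rangle$ is the fibre of $X'\to\tau_{\le n}X'$, so it is $h$-local by (R5). The map $Y_D\to Y_{D+N}$ is an $h$-equivalence by Proposition 4.2, and therefore has a retraction $\rho$. The composite
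$$Y_{D+N}\xrightarrow{\ \rho\ }Y_D\to Y$$
agrees with the canonical map $Y_{D+N}\to Y$ after restriction to $Y_D$. Since $Y$ is $h$-local, the two maps are homotopic. Taking $\pi_{n+1}$ gives $N\subseteq D$.

Thus $D=B+N$, and $N=\ker(\operatorname{hur}_Y)$ by Theorem B. ∎

## 7. Proof of Theorem D

The construction uses higher roots of unity in Lubin–Tate theory, which also underlie the twisted Morava K-theories of Sati and Westerland [SW].

In (R6), evaluate at a nonzero character of $\mathbb Z/p$. This gives an $\mathbb E_\infty$-map
$$L_{K(n)}\Sigma^\infty_+K\to\mathbf E,\qquad\varepsilon_{\mathbb Z/p}\mapsto1,$$
adjoint to an infinite loop map $K\to GL_1\mathbf E$.

Choose a finite $\mathbb E_k$-ring $V$ of type $n$. For $k=1$, take the endomorphism ring of any type $n$ complex. For larger $k$, such rings exist by Burklund's theorem [Bu]. Put $R=\mathbf E\otimes V$. This is a nonzero $K(n)$-local $\mathbb E_k$-algebra over $\mathbf E$.

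Let $G$ be the identity component of $GL_1R$. Since $\Omega^\infty$ is lax symmetric monoidal and $K$ is connected, $G$ is an $\mathbb E_k$-algebra in $K$-modules in spaces. Base change along $K\to *$ is symmetric monoidal. So $H=G_{hK}$ is a connected $\mathbb E_k$-space, and the quotient map $f\colon G\to H$ is a $k$-fold loop map with fibre $K$.

The map $\pi_nK\to\pi_nG$ factors through the torsion-free group $\pi_n\mathbf E$, so it is zero. Thus $\pi_jf$ is an isomorphism for $j\ne n+1$, and there is an exact sequence
$$0\to\pi_{n+1}G\to\pi_{n+1}H\to\mathbb Z/p\to0.$$
Because $V$ has type $n$, all these homotopy groups are torsion, and
$$\Phi_iH=\Phi_iG=L_{T(i)}R=0\qquad(1\le i<n).$$

If $f$ were a $K(n)$-equivalence, the loop map $K\to G$ would be $K(n)$-trivial. The image of $\varepsilon_{\mathbb Z/p}$ in $\pi_0L_{K(n)}\Sigma^\infty_+G$ would then vanish. But the ring map $L_{K(n)}\Sigma^\infty_+G\to R$ sends that element to $1\ne0$. So $f$ is not a $K(n)$-equivalence. ∎

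## References

[AHR] M. Ando, M. Hopkins, C. Rezk, *Multiplicative orientations of KO-theory and of the spectrum of topological modular forms*, preprint, 2010.

[BHS] S. Barkan, G. Heuts, Y. Shi, *On periodic homotopy and homology equivalences of spaces*, arXiv:2604.10867.

[BCSY] T. Barthel, S. Carmeli, T. Schlank, L. Yanovski, *The chromatic Fourier transform*, Forum Math. Pi 12 (2024); arXiv:2210.12822.

[B82] A. K. Bousfield, *K-localizations and K-equivalences of infinite loop spaces*, Proc. London Math. Soc. 44 (1982), 291–311.

[B94] A. K. Bousfield, *Localization and periodicity in unstable homotopy theory*, J. Amer. Math. Soc. 7 (1994), 831–873.

[B97] A. K. Bousfield, *Homotopical localizations of spaces*, Amer. J. Math. 119 (1997).

[B99] A. K. Bousfield, *On K(n)-equivalences of spaces*, Contemp. Math. 239 (1999).

[B01] A. K. Bousfield, *On the telescopic homotopy theory of spaces*, Trans. Amer. Math. Soc. 353 (2001), 2391–2426.

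[Bu] R. Burklund, *Multiplicative structures on Moore spectra*, arXiv:2203.14787.

[BSY] R. Burklund, T. Schlank, A. Yuan, *The chromatic Nullstellensatz*, arXiv:2207.09929.

[CSY1] S. Carmeli, T. Schlank, L. Yanovski, *Ambidexterity in chromatic homotopy theory*, Invent. Math. 228 (2022).

[CSY2] S. Carmeli, T. Schlank, L. Yanovski, *Chromatic cyclotomic extensions*, Geom. Topol. 28 (2024).

[HL] M. Hopkins, J. Lurie, *Ambidexterity in K(n)-local stable homotopy theory*, preprint, 2013.

[HS] M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).

[K06] N. Kuhn, *Localization of André–Quillen–Goodwillie towers, and the periodic homology of infinite loopspaces*, Adv. Math. 201 (2006).

[K08] N. Kuhn, *A guide to telescopic functors*, Homology Homotopy Appl. 10 (2008), 291–319.

[R84] D. Ravenel, *Localization with respect to certain periodic homology theories*, Amer. J. Math. 106 (1984).

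[R92] D. Ravenel, *Nilpotence and Periodicity in Stable Homotopy Theory*, Ann. of Math. Studies 128, 1992.

[RW] D. Ravenel, W. S. Wilson, *The Morava K-theories of Eilenberg–MacLane spaces and the Conner–Floyd conjecture*, Amer. J. Math. 102 (1980).

[RWY] D. Ravenel, W. S. Wilson, N. Yagita, *Brown–Peterson cohomology from Morava K-theory*, K-Theory 15 (1998).

[SW] H. Sati, C. Westerland, *Twisted Morava K-theory and E-theory*, J. Topol. 8 (2015).

[W] W. S. Wilson, *The Ω-spectrum for Brown–Peterson cohomology*, I, Comment. Math. Helv. 48 (1973); II, Amer. J. Math. 97 (1975).
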